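\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ack}{\mathcal A}
\newcommand{\bs}{\boldsymbol}

\title[Nearly optimal frequency sets]{Nearly optimal frequency sets for threshold correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_\alpha(n)$ be the infimum, over sets of $n$ positive integer frequencies, of the proportion of a period on which the corresponding cosines all exceed $\alpha=\cos(2\pi\rho)$ or are all less than $-\alpha$. Giannitsi and Madrid proved that $F_\alpha(n)\geq4\rho^n$, and that this is sharp up to a power of $n$ when $1/\rho$ is an integer.

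For every integer $1/\rho>210$ we replace the power of $n$ by $2^{\log^*n}$. As $1/\rho$ grows, the loss falls below each level of the inverse Ackermann hierarchy, and we obtain the asymptotic formula
\[
F_\alpha(n)=(4+o(1))\rho^n
\]
uniformly for $n$ up to an Ackermann function of $\rho^{-1/2}$. The frequencies come from a new family of cyclic covers indexed by trees.

For an arbitrary threshold, we prove that $\lim F_\alpha(n)^{1/n}$ is the reciprocal of the subgroup Shannon capacity of a circle graph. The limit is $\rho+o(\rho^2)$, and it equals $\rho$ if and only if $1/\rho$ is an integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How rarely can $n$ cosines with distinct positive integer frequencies share a sign? The problem comes from work of Gon\c{c}alves, Oliveira e Silva, and Steinerberger on eigenfunctions \cite{GOS}. The smallest proportions for two, three, and four frequencies are $1/3$, $1/9$, and $1/33$, by \cite{GOS}, \cite{DGLLP}, and \cite{ZZZZ}, respectively. Zang, Zhao, Zhao, and Zhou \cite{ZZZZ} and, independently, Giannitsi and Madrid \cite{GM} showed that the answer for $n$ frequencies is $4^{-n}$ up to a power of $n$.

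Giannitsi and Madrid also treated positive thresholds, and they left two problems open. For a discrete family of thresholds they found the exponential rate, and asked whether the remaining polynomial factor can be replaced by a constant. For all other thresholds they left the value of the rate undetermined.

We address both problems. For all but finitely many thresholds in the discrete family, we reduce the polynomial factor to one that grows more slowly than every iterate of the logarithm, and we find the leading constant as the threshold tends to $1$. For every threshold, we identify the rate with a Shannon capacity.

\subsection{Main Results}

Write $\T=\R/\Z$, and let $\|t\|$ be the distance from $t$ to $\Z$. As in \cite{GM}, the cosine may be replaced by any continuous even function $f$ on $\T$ that decreases strictly on $[0,1/2]$ and satisfies $f(0)=1$ and $f(t+1/2)=-f(t)$. Given $0\leq\alpha<1$, define $\rho=\rho_\alpha\in(0,1/4]$ by $f(\rho)=\alpha$. For a finite nonempty set $A\subset\N$, the functions $f(at)$, $a\in A$, all exceed $\alpha$ on the Bohr set
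\[
S^+(A)=\{t\in\T:\|at\|<\rho\text{ for all }a\in A\},
\]
and they are all less than $-\alpha$ on
\[
S^-(A)=\{t\in\T:\|at-1/2\|<\rho\text{ for all }a\in A\}.
\]
Let $P_\alpha(A)$ be the measure of $S^+(A)\cup S^-(A)$, and put $F_\alpha(n)=\inf_{|A|=n}P_\alpha(A)$. This is a nonincreasing function of $n$.

According to \cite[Theorem 1.2]{GM}, the limit below exists, and
\begin{equation}\label{eq:known}
F_\alpha(n)\geq4\rho^n,\qquad
\rho\leq\lim_{n\to\infty}F_\alpha(n)^{1/n}\leq\frac1{\lfloor1/\rho\rfloor}.
\end{equation}
When $\ell=1/\rho$ is an integer, the same theorem gives
\begin{equation}\label{eq:known-upper}
F_\alpha(n)\leq C_\alpha\,n^{\log_2((\ell-1)/(\ell-2))}\rho^n.
\end{equation}

To state our bound, we use the Ackermann hierarchy. For integers $k\geq2$ and $x\geq0$, let
\[
\Ack_2(x)=2^x,\qquad \Ack_{k+1}(0)=1,\qquad \Ack_{k+1}(x+1)=\Ack_k(\Ack_{k+1}(x)).
\]
The inverse functions are $I_k(n)=\min\{x\geq0:\Ack_k(x)\geq n\}$. In particular, $\Ack_3$ is the tower function and $I_3=\log^*$.

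\begin{theorem}\label{thm:main}
Suppose that $\ell=1/\rho$ is an integer.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=25pt]
\item If $\ell>210$, or if $\ell\geq25$ and $\gcd(\ell,6)=1$, then for all $n\geq1$,
\[
4\rho^n\leq F_\alpha(n)\leq8\cdot2^{\log^*n}\rho^n.
\]
\item There are absolute constants $c,C>0$ such that, for every integer $k$ with $3\leq k\leq c\ell/\log^2\ell$ and all $n\geq1$,
\[
4\rho^n\leq F_\alpha(n)\leq4\rho^n\exp\Big(C\,\frac{\log\ell}{\ell}\,I_k(n)\Big).
\]
In particular, $F_\alpha(n)=(4+o(1))\rho^n$ as $\ell\to\infty$, uniformly for $n\leq\Ack_k(k)$, where $k=\lfloor\sqrt\ell\rfloor$.
\end{enumerate}
\end{theorem}

For comparison, the power of $n$ in \eqref{eq:known-upper} stays bounded only while $\log n=O(\ell)$. Theorem \ref{thm:main} falls short of the constant bound asked for in \cite[Question 6.2]{GM}, and it does not cover small $\ell$, such as the case $\ell=4$ of signs. We return to these points in Section \ref{sec:open}.

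Our second theorem holds for every threshold. For $\bs h\in\T^d$, put $\|\bs h\|=\max_i\|h_i\|$. Call a finite subgroup $H\subset\T^d$ \emph{$\rho$-separated} if $\|\bs h\|>\rho$ for all nonzero $\bs h\in H$, and define
\[
\Theta(\rho)=\sup\{|H|^{1/d}:d\geq1,\ H\subset\T^d\text{ is $\rho$-separated}\}.
\]
This is the subgroup Shannon capacity, in the sense of Buys, Polak, and Zuiddam \cite{BPZ}, of the graph on $\T$ that joins points at distance at most $\rho$.

\begin{theorem}\label{thm:rate}
For every $0\leq\alpha<1$,
\[
\lim_{n\to\infty}F_\alpha(n)^{1/n}=\frac1{\Theta(\rho)}.
\]
This limit equals $\rho$ if and only if $1/\rho$ is an integer. It is $\rho+o(\rho^2)$ as $\rho\to0$.
\end{theorem}

The identity is the new part of Theorem \ref{thm:rate}. The two assertions that follow it are obtained by combining it with a bound of Lov\'asz type and with the limit theorem of \cite{BPZ}.

The proofs of \eqref{eq:known-upper} in \cite{GM} and, for $\ell=4$, in \cite{ZZZZ} iterate a cyclic cover due to Polak and Schrijver \cite[Theorem 9.3.3]{Pol}. Each step loses a constant factor and roughly doubles the number of frequencies. We construct covers for which one step, again at a constant loss, raises that number by an Ackermann function.

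\begin{definition}
Let $\ell\in\N$ and $k\geq2$. A tuple $(g;b_1,\dots,b_k)$ of integers coprime to $\ell$ is \emph{admissible} if
\[
g\geq3\qquad\text{and}\qquad\frac{\ell}{2g}\geq b_1>b_2>\dots>b_k\geq3.
\]
For such a tuple we put $\kappa=1-3/(2b_k)$, so that $\kappa\geq1/2$.
\end{definition}

\begin{theorem}\label{thm:cover}
Let $(g;b_1,\dots,b_k)$ be admissible for $\ell$, and let $x\geq1$ and $1\leq m\leq\Ack_k(x)$ be integers. There are an integer $q\geq\kappa\ell^{2m}$ and a set $D\subset\N$ with $|D|\leq2m$ such that every $t\in\T$ with
\[
\|qt\|\leq\ell^{-2x-3}\qquad\text{and}\qquad\|dt\|<1/\ell\quad\text{for all }d\in D
\]
satisfies $\|t\|=\|qt\|/q$.
\end{theorem}

The point is the tolerance allowed in $\|qt\|$. For the cover used in \cite{GM} it is of order $1/q$, while here it tends to zero extremely slowly as $q$ grows.

\subsection{Outline}

Section \ref{sec:cover} proves Theorem \ref{thm:cover}. We define $q$ and the frequencies by linear equations, two for each leaf of a tree. One combination of the two unknowns at a leaf satisfies a recursion that preserves signs. This detects a wrong solution, with a margin that depends only on the branching above the leaf. A second combination carries the error $\|qt\|$ and divides it by $\ell$ at each leaf. Later leaves therefore need less margin, and the tree can branch very rapidly.

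In Section \ref{sec:upper} we iterate the cover to obtain Theorem \ref{thm:main}. Section \ref{sec:rate}, which is independent of the preceding two, proves Theorem \ref{thm:rate}. Section \ref{sec:open} gives an obstruction to removing the last unbounded factor.

\section{The covering theorem}\label{sec:cover}

Fix an admissible tuple, and put $b_{k+1}=1$ and $h_\nu=b_\nu/\ell$. Admissibility implies $\ell\geq8g$ and $\ell\geq6b_k+6$.

\subsection{Thin trees}

Our trees are rooted, and the children of each vertex are ordered from left to right. In a tree of \emph{height $k$}, the root has level $k$, the children of a vertex of level $\nu$ have level $\nu-1$, and all leaves have level $0$. We number the leaves $1,\dots,m$ from left to right.

For a leaf $j$, let $\mathcal L(j)$ be the set of left siblings of $j$ and of its ancestors. Define $\mathcal R(j)$ in the same way using right siblings, and put $L_j=|\mathcal L(j)|$ and $R_j=|\mathcal R(j)|$. The tree is \emph{$W$-thin} if
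\[
L_j+R_j\leq W+j-1\qquad(1\leq j\leq m).
\]

\begin{lemma}\label{lem:tree}
If $k\geq2$, $x\geq1$, and $1\leq m\leq2\Ack_k(x)$, there is a $2x$-thin tree of height $k$ with $m$ leaves.
\end{lemma}

\begin{proof}
Keeping only the first $m$ leaves and their ancestors preserves thinness. It is therefore enough to find a tree with at least $2\Ack_k(x)$ leaves.

For $k=2$, give the root children $0,\dots,x$, and give child $i$ exactly $2^{i+1}$ leaves. A leaf $j$ below child $i$ has $j-1\geq2^{i+1}-2$, so
\[
L_j+R_j=x+2^{i+1}-1\leq2x+j-1.
\]
The last child already has $2\Ack_2(x)$ leaves.

To pass from $k$ to $k+1$, put $x_i=\Ack_{k+1}(i)$. Give the root children $0,\dots,x-1$, and let child $i$ be the root of a $2x_i$-thin tree of height $k$ with at least $2\Ack_k(x_i)=2x_{i+1}$ leaves. The number $p$ of leaves to the left of child $i$ is at least $2x_i-2$, since $x_0=1$. Hence a leaf $j=p+j'$ below this child satisfies
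\[
L_j+R_j\leq(x-1)+(2x_i+j'-1)\leq2x+j-1.
\]
The last child has at least $2\Ack_{k+1}(x)$ leaves.
\end{proof}

\subsection{A positive recursion}

Fix a tree of height $k$ with $m$ leaves. Place a new vertex of level $k+1$ above the root, and join it by a path to a new rightmost leaf $m+1$. The numbers $L_j$ and $R_j$ continue to refer to the original tree. For $1\leq i<j\leq m+1$, put $b_{ij}=b_\nu$, where $\nu$ is the level of the lowest common ancestor of $i$ and $j$. Thus $b_{ij}\geq3$ for $j\leq m$, and $b_{i,m+1}=1$.

Given real numbers $s,\zeta_1,\dots,\zeta_m$, define recursively
\begin{equation}\label{eq:recursion}
\phi_j=s-\frac1\ell\sum_{i<j}b_{ij}\sigma_i\quad(1\leq j\leq m+1),
\qquad
\sigma_j=g\phi_j+\zeta_j\quad(1\leq j\leq m).
\end{equation}
By linearity, there are coefficients $v_j$ and $T_{ij}$ with
\begin{equation}\label{eq:response}
\phi_j=v_js-\sum_{i<j}T_{ij}\zeta_i.
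\end{equation}
These coefficients are positive. This is a triangular analogue of the known sign pattern of inverses of ultrametric matrices \cite{MMS}. We need the following quantitative form.

\begin{lemma}\label{lem:positive}
The recursion \eqref{eq:recursion} has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=30pt]
\item $\ell^{-L_j}\leq v_j\leq1$ for $j\leq m$, and $v_{m+1}>1-1/b_k$.
\item $T_{ij}\geq\ell^{-R_i-1}v_j$ for $1\leq i<j\leq m+1$.
\item If $s\geq0$ and every $\zeta_i\leq0$, then $\ell\phi_{j+1}\geq b_{j,j+1}(g\phi_j+|\zeta_j|)$ for $j\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $a$, let $e(a)$ be the value of $\phi$ at the first leaf below $a$. If $a$ lies in the original tree, let $\sigma(a)$ be the sum of $\sigma_i$ over the leaves below $a$. If a leaf $i$ lies to the left of $a$, then $b_{ij}$ is the same for all leaves $j$ below $a$. Consequently, if $a$ has level $\nu$ and $c$ is a child of $a$, then
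\begin{equation}\label{eq:child}
e(c)=e(a)-h_\nu\sum_{c'}\sigma(c'),
\end{equation}
where $c'$ runs over the left siblings of $c$.

Define numbers $\mu$ and $\theta$ on the original tree, starting with $\mu=g$ at the leaves. For $c$ of level $\nu-1$ and $a$ of level $\nu$, let
\[
\theta(c)=1-h_\nu\mu(c),\qquad
\mu(a)=\frac1{h_\nu}\Big(1-\prod_{c\text{ a child of }a}\theta(c)\Big).
\]
At a leaf we have $1/2\leq\theta<1$. By induction, a vertex $a$ of level $\nu\geq1$ has $0<\mu(a)<1/h_\nu$, and hence
\begin{equation}\label{eq:theta}
1>\theta(a)>1-b_{\nu+1}/b_\nu\geq1/\ell.
\end{equation}

If $\zeta$ vanishes below $a$, then $\sigma(a)=\mu(a)e(a)$. This is clear for a leaf. If it holds for the children of $a$, then \eqref{eq:child} shows that $e$ is multiplied by $\theta(c)$ on passing from a child $c$ to the next child. The sum $h_\nu\sigma(a)=\sum_c(1-\theta(c))e(c)$ then telescopes to $h_\nu\mu(a)e(a)$.

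Taking $s=1$ and $\zeta=0$, we obtain
\[
v_j=\prod_{c\in\mathcal L(j)}\theta(c),
\]
where $\mathcal L(m+1)$ consists of the original root. Together with \eqref{eq:theta}, this proves (i).

Next take $s=0$, $\zeta_i=-1$, and all other $\zeta$ equal to zero, so that $\phi_j=T_{ij}$ for $j>i$. Then $\sigma_i=-1$, the earlier $\sigma$ vanish, and $e(a)=0$ for every ancestor $a$ of $i$. Add up $\sigma(c)$ over the children $c$ of such an ancestor, from left to right. By \eqref{eq:child}, each child $c$ to the right of $i$ multiplies the running sum by $\theta(c)$. Going up from $i$ to its lowest common ancestor with $j$, and then down to $j$, we find
\[
T_{ij}=\frac{b_{ij}}\ell\prod_{c\in\mathcal C}\theta(c)
\qquad\text{for a set }\mathcal C\subset\mathcal R(i)\cup\mathcal L(j).
\]
Since every $\theta(c)$ lies in $[1/\ell,1]$, this proves (ii).

Under the hypotheses of (iii), all $\phi_i$ are nonnegative by \eqref{eq:response}. Let $a_\nu$ be the ancestor of $j$ of level $\nu$, with $a_0=j$. Let $\Sigma_\nu$ be the sum of $\sigma_i$ over the leaves $i\leq j$ below $a_\nu$. For $\nu\geq1$, equation \eqref{eq:child} gives
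\[
r_\nu:=\frac{e(a_\nu)}{h_\nu}-\Sigma_\nu=\frac{e(a_{\nu-1})}{h_\nu}-\Sigma_{\nu-1}.
\]
Since $h_\nu$ decreases with $\nu$ and $1/h_1\geq2g$, it follows that
\[
r_\nu\geq r_{\nu-1}\geq\dots\geq r_1=\phi_j/h_1-\sigma_j\geq g\phi_j+|\zeta_j|.
\]
If $a_\nu$ is the lowest common ancestor of $j$ and $j+1$, then $\phi_{j+1}=h_\nu r_\nu$ by \eqref{eq:child}. This proves (iii).
\end{proof}

\subsection{The defining equations}

We define linear forms in the vector
\[
\bs y=(y_0,y_1,y_1',\dots,y_m,y_m')\in\R^{2m+1}
\]
by
\[
\sigma_j=(g-1)y_j+y_j',\qquad
s=\frac1\ell\Big(y_m+\sum_{j=1}^m\sigma_j\Big),\qquad
\phi_j=s-\frac1\ell\sum_{i<j}b_{ij}\sigma_i,
\]
and, for $1\leq j\leq m$,
\begin{equation}\label{eq:z}
z_j=y_j-\phi_j-\frac{y_{j-1}}\ell,\qquad
z_j'=y_j'-\phi_j+\frac{(g-1)y_{j-1}}\ell.
\end{equation}
The forms $\ell z_j$ and $\ell z_j'$ have integer coefficients. The last terms in \eqref{eq:z} cancel in
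\[
\zeta_j:=(g-1)z_j+z_j'=\sigma_j-g\phi_j,
\]
so \eqref{eq:recursion} holds. The definition of $s$ gives the further relation
\begin{equation}\label{eq:closing}
y_m=\ell\phi_{m+1}.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let the tree be $W$-thin. Suppose that $|y_0|\leq\ell^{-W-2}$, and that $|y_j|,|y_j'|<1$ and $z_j,z_j'\in\Z$ for $1\leq j\leq m$. Then all $z_j$ and $z_j'$ vanish.
\end{proposition}

\begin{proof}
For $1\leq j\leq m+1$, put
\[
M_j=v_j|s|+\sum_{i<j}T_{ij}|\zeta_i|,\qquad E_j=\frac{(g-1)|y_{j-1}|}\ell.
\]
Then $|\phi_j|\leq M_j$. For $j\leq m$, equation \eqref{eq:z} gives
\begin{gather}
|y_j-z_j-\phi_j|\leq E_j,\qquad|y_j'-z_j'-\phi_j|\leq E_j,\label{eq:error}\\
\ell E_{j+1}\leq(g-1)|z_j|+(g-1)M_j+E_j.\label{eq:E}
\end{gather}
Lemma \ref{lem:positive}(iii), applied to the data $|s|$ and $-|\zeta_i|$, gives
\begin{equation}\label{eq:M}
\ell M_{j+1}\geq b_{j,j+1}(gM_j+|\zeta_j|).
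\end{equation}

Suppose that the conclusion fails, and let $J$ be the first index with $(z_J,z_J')\neq(0,0)$. For $j<J$ we have $z_j=0$ and $\ell M_{j+1}\geq3gM_j$. Induction using \eqref{eq:E} therefore gives $E_j\leq M_j/3+(g-1)\ell^{-j}|y_0|$ for $j\leq J$. By thinness and $g\leq\ell/6$,
\begin{equation}\label{eq:first}
E_J\leq\tfrac13M_J+\eta,\qquad\text{where }\eta=\tfrac16\ell^{-L_J-R_J-2}.
\end{equation}
Note also that $M_J=v_J|s|$.

We claim that, after replacing $\bs y$ by $-\bs y$ if necessary, there is an index $j_0\leq m$ with the following two properties.
\begin{enumerate}[label=(\alph*),leftmargin=30pt]
\item $\zeta_i\leq0$ for all $i<j_0$, and $E_{j_0}\leq\frac23M_{j_0}$.
\item If $j_0\leq j\leq m+1$ and $\zeta_i\leq0$ for all $i<j$, then $\phi_j\geq\frac34M_j>0$.
\end{enumerate}

Suppose first that $M_J>3\eta$. Then $s\neq0$, and we may assume that $s>0$. Take $j_0=J$. Property (a) follows from \eqref{eq:first}, and in the situation of (b) we have $\phi_j=M_j>0$.

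Suppose instead that $M_J\leq3\eta$. Then $E_J\leq2\eta$, so \eqref{eq:error} shows that $y_J$ and $y_J'$ are within $5\eta<\ell^{-2}$ of $z_J$ and $z_J'$, respectively. Hence $z_J,z_J'\in\{-1,0,1\}$. Since $g\geq3$, it follows that $\zeta_J\neq0$. We may assume that $\zeta_J\leq-1$, and then $z_J\leq0$. Take $j_0=J+1$.

By Lemma \ref{lem:positive}(i), $|s|\leq3\eta\ell^{L_J}=\frac12\ell^{-R_J-2}$. By Lemma \ref{lem:positive}(ii), we have $M_j\geq T_{Jj}\geq2\ell|s|v_j$ and $M_j>0$ for all $j>J$. In the situation of (b), therefore,
\[
\phi_j\geq M_j-2|s|v_j\geq(1-1/\ell)M_j\geq\tfrac34M_j.
\]
If $J=m$, this inequality, \eqref{eq:closing}, and \eqref{eq:M} give $y_m\geq3/4$, whereas $y_m\leq z_m+5\eta<\ell^{-2}$. Thus $j_0\leq m$. To verify (a), note that $(g-1)|y_J|<1$ if $z_J=0$, while $|\zeta_J|\geq g-2\geq(g-1)/2$ if $z_J=-1$. In both cases \eqref{eq:M} gives
\[
\ell E_{J+1}=(g-1)|y_J|\leq2|\zeta_J|\leq\tfrac23\ell M_{J+1}.
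\]
This proves the claim.

We now show that (a) propagates. Suppose that it holds with $j$ in place of $j_0$, where $j_0\leq j\leq m$. Then $\phi_j>E_j$ by (b), so \eqref{eq:error} gives $z_j<y_j<1$ and $z_j'<y_j'<1$. Both integers are therefore nonpositive. Thus $\zeta_j\leq0$ and $(g-1)|z_j|\leq|\zeta_j|$. By \eqref{eq:E} and \eqref{eq:M},
\begin{equation}\label{eq:propagate}
E_{j+1}\leq\frac{|\zeta_j|+gM_j}\ell\leq\frac{M_{j+1}}{b_{j,j+1}}.
\end{equation}
For $j<m$ this proves (a) at $j+1$. We conclude that every $\zeta_i$ is nonpositive and that \eqref{eq:propagate} holds for $j=m$. But then
\[
|y_m|=\frac{\ell E_{m+1}}{g-1}\leq\frac12\ell M_{m+1}<\ell\phi_{m+1},
\]
which contradicts \eqref{eq:closing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By Lemma \ref{lem:tree}, there is a $2x$-thin tree of height $k$ with $m$ leaves. The common kernel of the forms \eqref{eq:z} for this tree is a line. Indeed, its points are parametrized by $s$ through
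\[
\phi_j=v_js,\quad y_m=\ell\phi_{m+1},\quad y_{j-1}=\ell(y_j-\phi_j),\quad y_j'=g\phi_j-(g-1)y_j.
\]
Let $\bs a$ be the point with $s=\ell^{m-1}$.

We check that $\bs a$ is a primitive integer vector. By \eqref{eq:recursion}, the numbers $V_j=\ell^{j-1}v_j$ satisfy $V_1=1$ and
\[
V_{j+1}=\ell^j-g\sum_{i\leq j}b_{i,j+1}\ell^{j-i}V_i.
\]
They are therefore integers, and $V_{j+1}\equiv-g\,b_{j,j+1}V_j\pmod\ell$. By admissibility, they are coprime to $\ell$. At the point $\bs a$, the values $\phi_1,\dots,\phi_m$ and $y_m=V_{m+1}$ are integers, and hence so are all the coordinates. A common divisor of the coordinates divides both $V_{m+1}$ and $\ell s=\ell^m$, so it is $\pm1$.

Let $q$ be the coordinate $y_0$ of $\bs a$, and let $D$ be the set of nonzero absolute values of the other $2m$ coordinates. By Lemma \ref{lem:positive}(i),
\[
q=\ell^{2m}v_{m+1}-\ell^{m-1}\sum_{j=1}^m\ell^jv_j
\geq\ell^{2m}\Big(1-\frac1{b_k}-\frac1{\ell-1}\Big)\geq\kappa\ell^{2m}.
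\]

Let $t\in\R$ satisfy the hypotheses of the theorem. Let $\bs n$ be the integer vector nearest to $t\bs a$, and put $\bs y=\ell(t\bs a-\bs n)$. Then $|y_0|\leq\ell^{-2x-2}$, and the other coordinates lie in $(-1,1)$. Moreover, $z_j(\bs y)=-\ell z_j(\bs n)\in\Z$, and likewise for $z_j'$. Proposition \ref{prop:rigid} shows that $\bs n$ lies on the line spanned by $\bs a$. Since $\bs a$ is primitive, $\bs n=r\bs a$ for an integer $r$. The first coordinate now gives $q|t-r|=\|qt\|$, and hence $\|t\|=\|qt\|/q$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

In this section $\rho=1/\ell$ with $\ell\in\N$. We use a variant of the isolating sets of \cite{GM}, and we follow their scheme of dilating a set and adjoining a cover.

\begin{definition}
A finite set $B\subset\N$ is \emph{$N$-isolating} if $S^-(B)=\varnothing$ and $\|t\|<\rho/N$ for all $t\in S^+(B)$. Such a set has $P_\alpha(B)\leq2\rho/N$.
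\end{definition}

\begin{proposition}\label{prop:upper}
If $(g;b_1,\dots,b_k)$ is admissible for $\ell$, then for all $n\geq1$,
\[
F_\alpha(n)\leq\frac{4\rho^n}{1-11/\ell}\,\kappa^{-I_{k+1}(n)}.
\]
\end{proposition}

\begin{proof}
Admissibility gives $\ell\geq24$. Since $F_\alpha(1)=4\rho$, we may assume that $n\geq2$.

Let $w$ be the largest even integer not exceeding $\ell/2-1$. We claim that $\{1,w\}$ is $w$-isolating. If $|u|<\rho$, then $|wu|<1/2-\rho$. Hence $\|wu\|<\rho$ forces $|u|<\rho/w$. Also, $w(1/2+u)\equiv wu\pmod1$ is at distance greater than $\rho$ from $1/2$, so the negative set is empty.

If $B$ is $N$-isolating with $N\geq1$, then $\{1\}\cup(\ell-1)B$ is $(\ell-1)N$-isolating. Indeed, $|t|<\rho$ gives $|(\ell-1)t|<1-\rho$, and then $\|(\ell-1)t\|<\rho/N$ forces $|(\ell-1)t|<\rho/N$. Dilation keeps the negative set empty. For $2\leq n_0\leq7$ we thus obtain an $N_0$-isolating set with $n_0$ elements, where
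\[
N_0=w(\ell-1)^{n_0-2}\geq\tfrac12(1-6/\ell)(1-1/\ell)^5\ell^{n_0-1}\geq\tfrac12(1-11/\ell)\ell^{n_0-1}.
\]
This proves the proposition for $n\leq7$. For larger $n$, choose $n_0\in\{6,7\}$ of the same parity as $n$, and note that $N_0\geq\ell^4$.

Suppose that $B$ is $N$-isolating, that $N\geq\ell^{2x+2}$, and that $1\leq m\leq\Ack_k(x)$. Take $q$ and $D$ from Theorem \ref{thm:cover}. Every $t\in S^+(D\cup qB)$ satisfies $\|qt\|<\rho/N\leq\ell^{-2x-3}$, so the theorem gives $\|t\|<\rho/(qN)$. Thus $D\cup qB$ is $qN$-isolating, and it has at most $|B|+2m$ elements.

Put $x_i=\Ack_{k+1}(i)$, so that $x_0=1$. At step $i=1,2,\dots$, apply this operation with $x=x_{i-1}$ and $m=x_i$. Stop as soon as the values of $2m$ add up to $n-n_0$, using a smaller $m$ in the last step if necessary. After a full step $i$, the isolating parameter is at least $\ell^4\kappa\ell^{2x_i}\geq\ell^{2x_i+2}$, so the next step is allowed.

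There are at most $r=I_{k+1}(n)$ steps, since $x_r\geq n$. The final set has at most $n$ elements, and it is $N$-isolating with
\[
N\geq N_0\kappa^r\ell^{n-n_0}\geq\tfrac12(1-11/\ell)\kappa^r\ell^{n-1}.
\]
The result follows from $F_\alpha(n)\leq2\rho/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are contained in \eqref{eq:known}.

For (i), list $4$ and the odd primes in increasing order as $3,4,5,7,11,\dots$, and let $p<p'$ be the first two terms coprime to $\ell$. The tuple $(p;p',p)$ is admissible if $2pp'\leq\ell$. When $\gcd(\ell,6)=1$, this condition is $\ell\geq24$.

In general, if $\ell$ has $\omega$ distinct prime factors, then $p$ and $p'$ are among the first $\omega+2$ terms. For $\omega\leq3$ we get $2pp'\leq154$. For $\omega=4$ we get $2pp'\leq286$, and $\ell>210$ implies $\ell\geq330$. For $\omega=5$ we get $2pp'\leq442$, while $\ell\geq2310$. Each further increase in $\omega$ multiplies the bound for $2pp'$ by less than $4$, by Bertrand's postulate, and the least possible $\ell$ by at least $13$. Thus the tuple is admissible for all $\ell>210$. Part (i) follows from Proposition \ref{prop:upper}, since $\kappa\geq1/2$ and $1-11/\ell>1/2$.

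For (ii), taking $c$ small allows us to assume that $\ell$ is large. Let $g$ be the least odd prime not dividing $\ell$. Chebyshev's estimate gives $g=O(\log\ell)$. By the prime number theorem, the interval $(\ell/(4g),\ell/(2g)]$ contains at least a constant times $\ell/\log^2\ell$ primes. They exceed $\sqrt\ell$, so at most one divides $\ell$. If $c$ is small enough, we may choose $b_1>\dots>b_{k-1}$ among the others. This gives an admissible tuple with $\kappa=1-O(\ell^{-1}\log\ell)$. Proposition \ref{prop:upper} proves the bound for $n\geq2$, where $I_k(n)\geq1$, and $F_\alpha(1)=4\rho$. The final assertion follows because $I_k(n)\leq k$ for $n\leq\Ack_k(k)$.
\end{proof}

\section{The exponential rate}\label{sec:rate}

We now allow any $\rho\in(0,1/4]$. The first two propositions turn frequency sets into separated subgroups, and conversely.

\begin{proposition}\label{prop:to-group}
Every $n$-element set $A\subset\N$ satisfies $P_\alpha(A)\geq\Theta(\rho)^{-n}$.
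\end{proposition}

\begin{proof}
The set $E=\{t:\|at\|\leq\rho\text{ for all }a\in A\}$ is a finite union of arcs and points. It has the same measure as $S^+(A)$, which is at most $1/2$. Fix any $\mu<1$ greater than this measure. For a large prime $p$, the subgroup $G_p\subset\T$ of order $p$ has $|E\cap G_p|\leq\mu p$.

Let $r$ be the least integer with $p\mu^r\leq1$, and choose $\bs t\in G_p^r$ uniformly at random. For each $1\leq j<p$, the event $j\bs t\in E^r$ has probability at most $\mu^r$. Hence some $\bs t$ avoids all these events. The vector $(at_i)_{a\in A,\,i\leq r}$ then generates a $\rho$-separated subgroup of $\T^{nr}$ of order $p$. Thus $\Theta(\rho)\geq p^{1/(nr)}$, and the right side tends to $\mu^{-1/n}$ as $p\to\infty$. Finally, let $\mu$ decrease to the measure of $E$.
\end{proof}

\begin{proposition}\label{prop:from-group}
If $H\subset\T^d$ is $\rho$-separated, there is an integer $N$ such that $F_\alpha(d(r+N))\leq|H|^{-r}$ for all $r\geq1$.
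\end{proposition}

\begin{proof}
By the Smith normal form, $H$ is the kernel on $\T^d$ of a matrix $\Delta U$, where $U\in\mathrm{GL}_d(\Z)$ and $\Delta$ is diagonal with positive integer entries. Let $\Pi$ be the permutation matrix of a $d$-cycle, and put $Q=U^{-1}\Pi\Delta U$. The integer matrix $Q$ also has kernel $H$, and $Q^d=|H|I$. Hence the matrices $Q^{-j}$, $j\geq0$, have $\ell^\infty$ operator norms bounded by some $C$. Choose $N\geq3$ so large that $\|\bs h\|>\rho+C\rho/N$ for all nonzero $\bs h\in H$.

Consider the closed set
\[
\Omega=\{\bs x\in\T^d:\|Q^j\bs x\|\leq\rho\text{ for }0\leq j<r,\ \|Q^r\bs x\|\leq\rho/N\}.
\]
Given $\bs x\in\Omega$, represent $Q^r\bs x$ by $\bs w\in[-\rho/N,\rho/N]^d$. Suppose that $Q^j\bs x=Q^{j-r}\bs w$ in $\T^d$ for some $1\leq j\leq r$. Then $Q^{j-1}\bs x-Q^{j-1-r}\bs w$ belongs to $H$ and has norm at most $\rho+C\rho/N$, so it is zero. By downward induction, $\bs x=Q^{-r}\bs w$. It follows that $\Omega$ has measure less than $|H|^{-r}$.

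Put $\bs a=(1,K,\dots,K^{d-1})$. Every fixed nonzero integer vector has nonzero scalar product with $\bs a$ once the integer $K$ is large. Thus the law of $t\bs a$, for uniform $t\in\T$, tends weakly to Haar measure as $K\to\infty$. For large $K$, the set $\{t:t\bs a\in\Omega\}$ therefore has measure at most $|H|^{-r}$, and no coordinate of $Q^j\bs a$ vanishes for $0\leq j\leq r$.

Let $A$ consist of the absolute values of the coordinates of the vectors
\[
Q^j\bs a\quad(0\leq j<r),\qquad iQ^r\bs a\quad(1\leq i\leq N).
\]
Then $|A|\leq d(r+N)$. If $|u|<\rho$ and $\|iu\|<\rho$ for $1\leq i\leq N$, then induction on $i$, using $2\rho\leq1/2$, gives $|Nu|<\rho$. Hence $t\bs a\in\Omega$ for all $t\in S^+(A)$. Moreover, $A$ contains a dilate of $\{1,2,3\}$, and $S^-(\{1,2,3\})$ is empty: the frequencies $1$ and $3$ force $\|t-1/2\|<\rho/3$, and then $\|2t\|<\rho$. Thus $P_\alpha(A)\leq|H|^{-r}$.
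\end{proof}

The next estimate is an instance of the Lov\'asz bound \cite{Lov}. The underlying extremal problem has been studied as the periodic Tur\'an problem \cite{GoM,Iva}, and as the theta number of circular graphs \cite{BPT}. A simple test function is enough here.

\begin{lemma}\label{lem:theta}
Suppose that $\beta=1/\rho$ is not an integer, and put $\ell=\lfloor\beta\rfloor$. Then
\[
\Theta(\rho)\leq\beta-\frac\beta2\Big(\frac{\beta^2}{\ell^2}-1\Big)\Big(1-\frac{\beta^2}{(\ell+1)^2}\Big)<\beta.
\]
\end{lemma}

\begin{proof}
The entire function
\[
G(\xi)=\Big(\frac{\sin(\pi\rho\xi)}{\pi\rho\xi\,(1-\rho^2\xi^2)}\Big)^2
\Big(1-\frac{\xi^2}{\ell^2}\Big)\Big(1-\frac{\xi^2}{(\ell+1)^2}\Big)
\]
has exponential type $2\pi\rho$ and is $O(\xi^{-2})$ on $\R$. By the Paley--Wiener theorem, it is the Fourier transform of a continuous function $\psi$ that vanishes outside $(-\rho,\rho)$. We have $G(0)=1$ and $G\geq0$ on $\Z$. Regard $\psi$ as a function on $\T$. For a $\rho$-separated subgroup $H\subset\T^d$ with annihilator $H^\perp\subset\Z^d$,
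\[
\psi(0)^d=\sum_{\bs h\in H}\prod_{i=1}^d\psi(h_i)
=|H|\sum_{\bs\xi\in H^\perp}\prod_{i=1}^dG(\xi_i)\geq|H|.
\]
Since $\psi(0)=\sum_{j\in\Z}G(j)>0$, this gives $\Theta(\rho)\leq\psi(0)$. Poisson summation over $\rho\Z$ gives
\[
\psi(0)=\beta\sum_{j\in\Z}G(j\beta)=\beta(1+2G(\beta)).
\]
The squared factor in $G$ equals $1/4$ at $\xi=\beta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The limit exists by \cite[Theorem 1.2]{GM}, and Propositions \ref{prop:to-group} and \ref{prop:from-group} show that it is $1/\Theta(\rho)$. It equals $\rho$ when $1/\rho$ is an integer, by \eqref{eq:known}, and it exceeds $\rho$ otherwise, by Lemma \ref{lem:theta}.

Let $\Theta'(\beta)$ be the supremum of $|H|^{1/d}$ over finite subgroups $H\subset\T^d$ whose nonzero elements have norm at least $1/\beta$. The limit theorem for circle graphs in \cite[Section 1.4]{BPZ} states that $\beta-\Theta'(\beta)\to0$ as $\beta\to\infty$. We have $\Theta'(\beta)\leq\Theta(\rho)\leq1/\rho$ whenever $\beta<1/\rho$. Hence $\Theta(\rho)=1/\rho-o(1)$ as $\rho\to0$, which proves the last assertion.
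\end{proof}

\begin{remark}\label{rem:square}
Let $\ell=\lfloor1/\rho\rfloor$. The upper bound in \eqref{eq:known} is also strict as soon as $1/\rho>\ell+1/\ell$. Indeed, the lattice spanned by $(1,\ell)$ and $(\ell,-1)$ has minimum distance $\ell$ in the supremum norm. Dividing it by $\ell^2+1$ gives a $\rho$-separated subgroup of $\T^2$ of order $\ell^2+1$.
\end{remark}

\section{The remaining loss and open questions}\label{sec:open}

A constant bound in Theorem \ref{thm:main} would follow from covers of arbitrary length with a fixed tolerance and a fixed loss. As in Section \ref{sec:cover}, one would look for lattice packings in which the $i$th coordinate has a margin $\varepsilon_i>0$ that does not depend on the dimension.

The general criterion of \cite[Section 2.2]{BPZ} for such packings is the following. If $Q$ is an invertible integer matrix and all principal minors of $X=\ell Q^{-1}-I$ are nonnegative, then the nonzero points in the kernel of $Q$ on $\T^d$ have norm at least $1/\ell$. The $i$th column of $Q^{-1}$ has $i$th entry $(1+X_{ii})/\ell$, so $X_{ii}$ plays the role of the margin. We show that this criterion cannot supply the required packings, however small the margins are chosen.

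\begin{proposition}\label{prop:barrier}
Fix $\ell\in\N$ and positive numbers $c,\varepsilon_1,\varepsilon_2,\dots$. For large $d$, there is no $d\times d$ integer matrix $Q$ with $\det Q\geq c\ell^d$ such that $X=\ell Q^{-1}-I$ has nonnegative principal minors and $X_{ii}\geq\varepsilon_i$ for all $i\leq d$.
\end{proposition}

\begin{proof}
Given such a matrix, consider the determinantal random set $Z\subset\{1,\dots,d\}$ with $\Pr(Z=S)=\det X_S/\det(I+X)$. Here $X_S$ is the principal submatrix on $S$. We have $\Pr(Z=\varnothing)\geq c$ and $\Pr(Z=\{i\})\geq c\varepsilon_i$. Put $Y=\ell I-Q$. For $\Delta=\operatorname{diag}(t_1,\dots,t_d)$,
\[
\mathbb E\prod_{i\in Z}(1+t_i)=\frac{\det(I+X+\Delta X)}{\det(I+X)}=\det(I+\Delta Y/\ell),
\]
so $\Pr(S\subset Z)=\ell^{-|S|}\det Y_S$. In particular, $1\leq Y_{ii}\leq\ell$. The events $i\in Z$ and $j\in Z$ have covariance $-Y_{ij}Y_{ji}/\ell^2$, and hence $|Y_{ij}Y_{ji}|\leq\ell^2$.

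Color a pair $i<j$ by $(Y_{ii},Y_{jj},Y_{ij},Y_{ji})$ if $Y_{ij}Y_{ji}\neq0$, and by $0$ otherwise. The number of possible colors is bounded in terms of $\ell$. Suppose that matrices as in the statement exist for arbitrarily large $d$. By a diagonal argument and Ramsey's theorem, there are indices $i_1<i_2<\cdots$ such that, for every $r$, the set $S=\{i_1,\dots,i_r\}$ is monochromatic for one of these matrices. Let $r\geq3$.

If the color is $0$, the events $i\in Z$ with $i\in S$ are uncorrelated, and each has probability at least $1/\ell$. Chebyshev's inequality gives $c\leq\Pr(Z\cap S=\varnothing)\leq\ell/r$. Otherwise, $\det Y_{S'}$ depends only on $|S'|$ for $S'\subset S$. By inclusion--exclusion, the $r$ disjoint events $Z\cap S=\{i\}$ then have equal probabilities, so $c\varepsilon_{i_1}\leq1/r$. Both conclusions fail for large $r$.
\end{proof}

Proposition \ref{prop:barrier} concerns one method, and it gives no lower bound for $F_\alpha$. It does suggest that \cite[Question 6.2]{GM} has a negative answer. By Theorem \ref{thm:main}, for large $\ell$ any divergence must be extremely slow.

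\begin{question}
If $1/\rho$ is an integer, does $\rho^{-n}F_\alpha(n)$ tend to infinity?
\end{question}

Admissible tuples exist only for $\ell\geq24$, so the original sign problem needs a further idea.

\begin{question}
Is $4^nF_0(n)=n^{o(1)}$?
\end{question}

Finally, Theorem \ref{thm:rate} shows that evaluating the rate at a nonreciprocal radius is the same problem as evaluating $\Theta(\rho)$. We do not know the value of this capacity at any such radius. By Remark \ref{rem:square}, the upper bound in \eqref{eq:known} can be attained there only if $\ell<1/\rho\leq\ell+1/\ell$ for an integer $\ell$, and we do not know whether this ever happens.

\end{document}
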